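\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}

\title{Ruler-and-Compass Solvability of Generic Linkages in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which generic minimally rigid linkages in three dimensions are \emph{quadratically radically solvable (QRS)}, i.e., can be realized from their edge lengths by nested square roots. The results are as follows.
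(1) A minimally rigid graph is QRS if and only if it can be completed by repeatedly adding the missing edge of a $K_5$. This is the spatial counterpart of Owen's conjecture on tree-decomposable graphs, and gives polynomial time recognition.
(2) A 4-connected rigid graph is QRS if and only if it is globally rigid.
(3) A graph that is globally rigid in the plane has no rational motion in space for generic edge lengths. In particular, a generic spatial mechanism has a rational configuration curve only if it has a hinge.
(4) In three dimensions, solvability by radicals is strictly weaker than QRS.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{linkage} consists of a graph $G=(V,E)$ and a prescribed length for each edge. A \emph{realization} places the vertices in $\R^d$ so that these lengths are attained. For generic lengths, rigidity and the number of \emph{degrees of freedom (dofs)} depend only on $G$ and $d$. So does the algebraic difficulty of computing a realization.

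The most tractable rigid graphs are those whose realizations can be computed by solving one quadratic equation at a time. They are called \emph{quadratically radically solvable (QRS)}, or ruler-and-compass solvable. In the plane, the standard examples are the \emph{tree-decomposable} graphs, built from single edges by repeatedly joining three graphs in a triangle. Owen \cite{Owen} conjectured that no other minimally rigid graph is QRS.

This paper characterizes the minimally rigid QRS graphs for $d=3$.

\subsection{State of the Art and Motivation}

Sitharam, Wang, Sims and Gao \cite{SWSG} describe the motion of a planar 1-dof linkage by its \emph{Cayley configuration space}, the set of lengths attained by a nonedge $f$. Their algorithms recover realizations from the length of $f$ by square roots, so they need $G+f$ to be QRS. Owen's conjecture, proved for planar graphs by Owen and Power \cite{OP}, is their reason for working with tree-decomposable graphs. They single out the latter theorem as a rare case in which algebraic complexity is captured by a graph property.

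Computer aided design, kinematics and molecular modeling pose the same problem in space \cite{HV}. There are three obstacles.

(a) The proof in \cite{OP} contracts edges until a small graph is reached, and relies on Laman's count to preserve rigidity. The analogous count does not characterize rigidity in space.

(b) In space, a nonedge of an independent graph can be a rational function of the edges. This happens in $K_{5,5}$ minus an edge. So one must rule out large graphs whose equations simplify for unexpected reasons.

(c) In the plane, one side of a 2-separator of a rigid graph is always rigid. In space, both sides of a 3-separator can be flexible, so finding a separator does not decompose the equations.

\subsection{Organization}
Section \ref{sec:contributions} contains the definitions and results, and Section \ref{sec:basic} collects standard tools. Section \ref{sec:motion} treats rational motions. Section \ref{sec:four} uses them to handle 4-connected graphs, bypassing (a) and (b). Section \ref{sec:main} deals with (c) and proves the characterization.

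\section{Basic Definitions, Contributions, Previous Work}
\label{sec:contributions}

\subsection{Basic Definitions}

Graphs are simple and have $n=|V|\ge4$ vertices. Rigidity refers to three dimensions unless the plane is mentioned.

For $p\in(\C^3)^V$, let $\lambda_{ij}=\langle p_i-p_j,p_i-p_j\rangle$, where the form is bilinear. Let $X(V)$ be the variety of all vectors $(\lambda_{ij})$. Its function field $L(V)$ consists of the rational functions of $p$ that are invariant under isometries. Let $K(G)=\C(\lambda_e:e\in E)$.

The rank $r_d(G)$ of $G$ in the $d$-dimensional generic rigidity matroid is, for $d=3$, the transcendence degree of $K(G)$. The graph has $3n-6-r_3(G)$ dofs. It is \emph{rigid} if this number is zero, and \emph{minimally rigid} if moreover $|E|=3n-6$. It \emph{implies} a pair $f$ of vertices if $\lambda_f$ is algebraic over $K(G)$. It is \emph{globally rigid} if a generic realization is determined up to isometry by its edge lengths. By \cite{GT}, this is equivalent to $L(V)=K(G)$.

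A realization is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. A \emph{general} point of a variety is one outside a suitable proper closed subset.

\begin{definition}[QRS]
A rigid graph is \emph{QRS} if a generic realization is congruent to one whose coordinates lie in a tower of quadratic extensions of $\mathbb Q(\lambda_e:e\in E)$.
\end{definition}

\begin{definition}[Closure and weak saturation]
The \emph{closure} $\cl(G)$ is obtained by applying the following rule as long as possible: if five vertices span nine edges, add the tenth. The graph is \emph{weakly $K_5$-saturated} if $\cl(G)$ is complete.
\end{definition}

\begin{definition}[Rational motion]
A graph has a \emph{rational motion} if a generic point of $X(V)$ lies on a rational curve in $X(V)$ along which $\lambda_e$ is constant for every edge $e$.
\end{definition}

\subsection{Contributions}

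The main result is proved in Section \ref{sec:main}.

\begin{theorem}[Characterization of QRS]\label{thm:main}
A graph $G$ that is minimally rigid in three dimensions is QRS if and only if it is weakly $K_5$-saturated. In that case, every pair implied by a spanning subgraph $H$ of $G$ belongs to $\cl(H)$.
\end{theorem}

With $K_4$ in place of $K_5$, the weakly saturated graphs with $2n-3$ edges are exactly the tree-decomposable graphs (see \cite[Section 1]{DP}). So Theorem \ref{thm:main} is the statement of Owen's conjecture one dimension higher.

\begin{remark}
The closure can be computed in polynomial time, and the order in which it adds edges is a solution plan. Hence, for an independent spatial 1-dof graph $G$, one can list in polynomial time all nonedges $f$ from whose length the realizations can be recovered by square roots. They are those for which $\cl(G+f)$ is complete.
\end{remark}

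The proof begins by finding a 3-separator. The next theorem, proved in Section \ref{sec:four}, supplies one. It allows redundant edges.

\begin{theorem}[4-connected graphs]\label{thm:four}
If $G$ is rigid and 4-connected, then the only automorphism of $L(V)$ over $K(G)$ is the identity. Consequently, $G$ is QRS if and only if it is globally rigid.
\end{theorem}

That theorem rests on a statement about mechanisms, proved in Section \ref{sec:motion}.

\begin{theorem}[Rational motions]\label{thm:motion}
\leavevmode
\begin{enumerate}
\item A graph that is globally rigid in the plane has no rational motion in space.
\item A graph with at most two dofs in space has a rational motion if and only if it is not 3-connected.
\end{enumerate}
\end{theorem}

Finally, square roots cannot be replaced by radicals in Theorem \ref{thm:main}. This differs from what is conjectured in the plane \cite{OP,JO}.

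\begin{observation}[Limits of Theorem \ref{thm:main}]\label{obs:quartic}
Some minimally rigid graph on seven vertices is solvable by radicals but is not QRS.
\end{observation}

\subsection{Relation to Other Works}

Jackson and Owen \cite{JO} conjectured that a 3-connected rigid graph in the plane is QRS exactly when it is globally rigid, and proved this for planar graphs. Theorem \ref{thm:four} is the spatial statement, with no topological restriction. Schicho, Tewari and Warren \cite{STW} showed by tropical methods that a generic planar 1-dof linkage has genus zero only if it consists of two rigid parts sharing a vertex. Theorem \ref{thm:motion}(2) includes the spatial counterpart. None of these results is used below.

Weak saturation is due to Bollob\'as, and Kalai \cite{Kalai} related it to rigidity. Dubin and Peled \cite{DP} recently showed that a minimally weakly saturated graph splits along a minimum separator, with a unique way of allocating the missing separator edges to the two sides. In Section \ref{sec:main} we derive a splitting of this kind from the QRS property.

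Pure conditions were introduced by White and Whiteley \cite{WW}. Our limits to collinear and coplanar realizations are instances of the degeneration of secant varieties to tangential projections; see \cite{CR}. Lemma \ref{lem:graph} extends, in dimension three, Jord\'an's result that rigidity in $\R^{d+1}$ implies global rigidity in $\R^d$ \cite{Jordan}. The quartic behind Observation \ref{obs:quartic} is of the kind familiar from robot kinematics \cite{Pieper}.

\section{Basic properties of QRS maps and flexes}
\label{sec:basic}

Call a dominant rational map between irreducible complex varieties of equal dimension \emph{QRS} if the Galois closure of its field extension has a 2-group as Galois group. This group is also the monodromy group of the map. If $G$ is QRS, then so is the extension $L(V)/K(G)$.

For a minimally rigid graph we remove the isometries by placing three vertices in a standard position. This changes $L(V)$ only by square roots, and gives a polynomial \emph{edge map} $\C^{3n-6}\to\C^{E}$.

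\begin{lemma}[QRS maps]\label{lem:qrs}
\leavevmode
\begin{enumerate}
\item A composition is QRS if and only if both factors are. A map $\Phi\times\mathrm{id}$ is QRS if and only if $\Phi$ is.
\item A nontrivial QRS field extension has a nontrivial automorphism.
\item If a polynomial map $(\varepsilon,u)\mapsto(\varepsilon,\Phi_\varepsilon(u))$ of $\C\times\C^m$ to itself is QRS and $\Phi_0$ is dominant, then $\Phi_0$ is QRS.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper subgroup of a 2-group has index two in a larger subgroup. So the QRS extensions are the towers of quadratic extensions, which gives (1) and (2). In (3), the extension defined by $\Phi_0$ is the residue field extension at $\varepsilon=0$. Its Galois group is a quotient of a decomposition group.
\end{proof}

Next we recall the projective invariance of infinitesimal flexes. Put $\hat p_i=(1,p_i)\in\C^4$, and encode a velocity $\dot p_i$ by the linear form $\eta_i$ on $\C^4$ with $\eta_i(1,q)=2\langle\dot p_i,p_i-q\rangle$. Then
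\begin{equation}\label{eq:flex}
\eta_i(\hat p_i)=0,\qquad \dot\lambda_{ij}=\eta_i(\hat p_j)+\eta_j(\hat p_i).
\end{equation}
A \emph{flex} has $\dot\lambda_e=0$ on all edges. It is trivial if $\eta_i=\Theta(\hat p_i,\cdot)$ for a skew form $\Theta$. A graph implies $f$ exactly when $\dot\lambda_f=0$ for all flexes at a general realization.

Equations \eqref{eq:flex} make sense for points at infinity and are invariant under $GL_4$. Multiplying $\hat p_i$ and $\eta_i$ by $\tau_i$ multiplies $\dot\lambda_{ij}$ by $\tau_i\tau_j$. We use three consequences.
\begin{itemize}
\item[(P1)] An affine map carries flexes to flexes with the same values $\dot\lambda_{ij}$.
\item[(P2)] A projective map fixing three noncollinear vertices carries flexes to flexes, and rescales the three values $\dot\lambda_{ij}$ on these vertices. Any three nonzero factors occur, and factors near $1$ come from maps near the identity.
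\item[(P3)] A rigid graph has only trivial flexes at any projective image of a general realization.
\end{itemize}

We also need the characterization of global rigidity in the plane. A \emph{1-extension} deletes an edge $ab$ and adds a vertex joined to $a$, $b$ and a third vertex.

\begin{theorem}[\cite{Hendrickson,Connelly,JJ}]\label{thm:JJ}
The following are equivalent for a graph $H$ on at least four vertices:
\begin{enumerate}
\item $H$ is globally rigid in the plane;
\item $H$ is 3-connected and $H-e$ is rigid in the plane for every edge $e$;
\item $H$ is obtained from $K_4$ by 1-extensions and edge additions.
\end{enumerate}
\end{theorem}

\section{Theorem \ref{thm:motion}: Planar global rigidity obstructs rational motions}
\label{sec:motion}

We let the realization approach a line. A rational motion survives in the limit, where the equations become bilinear. We then show that the limiting motions would cover a smooth projective variety with a nonzero holomorphic top form, which is impossible.

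Let $H=(V,E)$ be connected. For $x\in\C^V$ and an edge $e=ij$, write $x_e=x_i-x_j$. For $z\in\C^V$ with distinct entries, put
\[
U=\C^V/\langle\mathbf 1,z\rangle,\qquad
\Lambda=\Big\{\omega\in\C^E:\sum_e\omega_ez_ew_e=0\text{ for all }w\in\C^V\Big\}.
\]
Thus $\Lambda$ is the stress space of the collinear realization $z$, and $\dim\Lambda=|E|-n+1$. Each $\omega\in\Lambda$ defines a symmetric bilinear form $\omega(x,y)=\sum_e\omega_ex_ey_e$ on $U$, and hence a linear form on $\operatorname{Sym}^2U$.

\begin{lemma}[No base points]\label{lem:bpf}
If $H$ is rigid in the plane and $z$ is general, then the quadrics $\omega(x,x)$, $\omega\in\Lambda$, have no common zero in $\PP(U)$.
\end{lemma}

\begin{proof}
Suppose otherwise. On a small open set of vectors $z$ there are then holomorphic functions $x(z)\notin\langle\mathbf 1,z\rangle$ and $w(z)$ with $x_e^2=z_ew_e$ for all $e$. Put $s_e=x_e/z_e$. After shrinking the open set, any two functions $s_e$ agree everywhere or nowhere. Group the edges by $s_e$ and split each group into connected components. This partitions $H$ into subgraphs $H_k$, with $n_k\ge2$ vertices and common value $s_k$.

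Consider $F(t)=zt^2-2xt+w$, with values in $\C^V/\langle\mathbf 1\rangle$. Then $F_e=z_e(t-s_k)^2$ for $e\in H_k$. Let $g$ be $F$, or $\partial F/\partial t$, or a directional derivative of $F$ with respect to $z$. In each case there is a constant $c_k$ with
\begin{equation}\label{eq:jet}
g_e\equiv c_kz_e(t-s_k)\pmod{(t-s_k)^2}\qquad\text{for all }e\in H_k.
\end{equation}
At a fixed $z$, take derivatives $g^3,\dots,g^{n-1}$ in directions that complete $z,x$ to a basis. The leading term of $F\wedge\partial F/\partial t$ is $2t^2z\wedge x$. Hence
\[
\delta(t)=\det(F,\partial F/\partial t,g^3,\dots,g^{n-1})
\]
has degree exactly $2n-4$.

The subgraphs $H_k$ with a given value $s_k$ are vertex-disjoint. So we may compute $\delta$ in coordinates that include $g_e/z_e$ for the edges $e$ of spanning trees of these subgraphs. By \eqref{eq:jet}, subtracting one row of $H_k$ from the others leaves one row divisible by $t-s_k$ and $n_k-2$ rows divisible by $(t-s_k)^2$. Therefore $\prod_k(t-s_k)^{2n_k-3}$ divides $\delta$. But $\sum_k(2n_k-3)\ge r_2(H)=2n-3$, a contradiction.
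\end{proof}

Now regard $(z,x)$ as a planar realization, and write $[ijk]$ for the determinant with rows $(1,z_l,x_l)$, $l=i,j,k$. Let $N$ be a \emph{basis} of $H$, i.e., a spanning subgraph that is minimally rigid in the plane. Its \emph{pure condition} $P_N$ is the determinant of
\[
(w,y)\mapsto(z_ew_e+x_ey_e)_{e\in N}
\]
on the subspace $w_1=y_1=y_2=0$. We ignore nonzero factors from $\C(z)$. Eliminating $w$ shows that $P_N=\det(\omega^k(x,y^l))$, where the $\omega^k$ form a basis of the stresses supported on $N$ and the $y^l$ form a basis of $U$. So $P_N$ is a nonzero form of degree $n-2$ on $U$.

We need to bound the common vanishing of these forms. For a prime divisor $D$ on a smooth birational model and a rational top form $\theta$, the \emph{log discrepancy} of the valuation $\nu=m\ord_D$ is
\[
\ld(\nu,\theta)=m(1+\ord_D\theta).
\]
Put $\theta_V=\bigwedge_i dz_i\wedge dx_i$ and $\nu(H)=\min_N\nu(P_N)$. Let $\nu_V$ be the order of vanishing along the collinear locus $x\in\langle\mathbf 1,z\rangle$.

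Two standard facts will be used. In both, $\theta$ is a nowhere vanishing top form on a smooth variety containing the center of $\nu$.
\begin{itemize}
\item[(D1)] If $s,t$ are part of a coordinate system, then $\ld(\nu,\theta)\ge2\min(\nu(s),\nu(t))$. Equality holds only for multiples of the order of vanishing along $s=t=0$.
\item[(D2)] Suppose the center of $\nu$ lies on a smooth divisor $D$, and an effective divisor $\Gamma$ restricts to a reduced normal crossing divisor on $D$. Then $\ld(\nu,\theta)\ge\nu(D)+\nu(\Gamma)$.
\end{itemize}
The first follows by blowing up $s=t=0$. The second is a case of inversion of adjunction \cite{Kawakita}.

\begin{lemma}[Vanishing of pure conditions]\label{lem:klt}
Let $H$ be globally rigid in the plane. Let $\nu$ be a divisorial valuation of $\C(z,x)$ that is trivial on $\C(z)$ and nonnegative on every $x_i$. Then $\ld(\nu,\theta_V)>\nu(H)$, unless $\nu$ is a multiple of $\nu_V$.
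\end{lemma}

\begin{proof}
We use induction along Theorem \ref{thm:JJ}(3). For $K_4$, the pure conditions are the pairwise products of the four brackets. They span all quadratic forms on the plane $U$, so (D1) applies. Adding an edge does not increase $\nu(H)$.

Let $H'$, on $V'=V\cup\{u\}$, be obtained from $H$ by deleting $ab$ and joining $u$ to $a,b,c$. Put $t=[abc]$. The barycentric coordinates of $u$ are $\xi_a=[ubc]/t$, $\xi_b=[uca]/t$ and $\xi_c=[uab]/t$. Each basis $N$ of $H$ gives a basis $N'$ of $H'$, as follows.
\begin{align}
ab\notin N:&\quad N'=N+ua+ub,& P_{N'}&=t\,\xi_cP_N;\label{eq:zero}\\
ab\in N:&\quad N'=N-ab+ua+ub+uc,& P_{N'}&=t\,(\xi_a\xi_bP_N+\xi_a\xi_cP'+\xi_b\xi_cP'').\label{eq:one}
\end{align}
Here $P'$ and $P''$ are obtained from the determinant $P_N$ by replacing the row of $ab$ with that of $ac$ or $bc$. To check \eqref{eq:one}, note that the rows of the rigidity matrix satisfy $\sum_i\xi_i\,\mathrm{row}(ui)=\sum_{i<j}\xi_i\xi_j\,\mathrm{row}(ij)$, with $i,j\in\{a,b,c\}$.

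Let $\nu'$ be a valuation for $V'$ as in the statement. Its restriction $\nu$ to the old variables is trivial or divisorial.

\smallskip
\noindent\textbf{Case 1:} $\nu$ is trivial.
Choose $N$ avoiding $ab$. By \eqref{eq:zero} and symmetry, $t\xi_aP_N$, $t\xi_bP_N$ and $t\xi_cP_N$ are pure conditions of bases of $H'$. Their sum $tP_N$ has value zero. So $\nu'(H')=0<\ld(\nu',\theta_{V'})$.

\smallskip
\noindent\textbf{Case 2:} $\nu=m\ord_D$ is not a multiple of $\nu_V$.
Let $D$ lie on the smooth model $Y$, and work near its generic point. By induction, $\ld(\ord_D,\theta_V)>\ord_DP_N$ for some $N$.

View the $\xi_i$ as homogeneous coordinates on $\PP^2$, with $u$ in the chart $\sum\xi_i=1$. For $\alpha\in\C$, the linear form $\ell_\alpha=\sum_i(z_i-\alpha)\xi_i$ equals $z_u-\alpha$ in this chart, so it has value zero. Define a cubic form $g$ as $\ell_\alpha\ell_\beta P_{N'}/t$ in case \eqref{eq:zero}, and as $\ell_\alpha P_{N'}/t$ in case \eqref{eq:one}. Since $dz_u\wedge dx_u=\pm t\,d\xi_a\wedge d\xi_b$ on fibers,
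\[
\ld(\nu',\theta_{V'})-\nu'(P_{N'})=\ld(\nu',\ \theta_V\wedge d\xi_a\wedge d\xi_b/g).
\]
On $Y\times\PP^2$, write the divisor of $g$ as $k(D\times\PP^2)+\Gamma$, where $\Gamma$ does not contain $D\times\PP^2$. Then $k\le\ord_DP_N$, and the last top form has divisor
\[
(\ld(\ord_D,\theta_V)-k-1)(D\times\PP^2)-\Gamma .
\]

We claim that $\Gamma$ restricts to a nodal cubic over the generic point of $D$, for general $\alpha,\beta$. The lines $\ell_\alpha$ form a pencil with base point $(z_b-z_c:z_c-z_a:z_a-z_b)$. This point is on no coordinate line, because $\nu$ is trivial on $\C(z)$. In case \eqref{eq:zero}, the cubic is therefore a triangle. In case \eqref{eq:one}, it is $\ell_\alpha$ together with a conic having no square terms. Such a conic is smooth, or is two distinct lines meeting on a coordinate line. A general line of the pencil meets it transversally. This proves the claim.

By (D2), $\ld(\nu',\theta_{V'})-\nu'(P_{N'})\ge m(\ld(\ord_D,\theta_V)-k)>0$.

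\smallskip
\noindent\textbf{Case 3:} $\nu$ is a multiple of $\nu_V$.
Let $Y$ be the blow-up of the collinear locus for $V$, and work near the generic point of the exceptional divisor. There $t$ is a local equation of the divisor. Every nonzero form of degree $n-2$ on $U$ is $t^{n-2}$ times a unit, and $\theta_V$ vanishes to order $n-3$. Use $z_u$ and $s=[uab]$ as coordinates for $u$.

The brackets $[ubc]$ and $[uca]$ are linear combinations of $s$ and $t$ over $\C(z)$. As in Case 1, $t^{n-2}s$ and $t^{n-1}$ have value at least $\nu'(H')$. Now choose $N$ containing $ab$. By \eqref{eq:one},
\[
P_{N'}=(Rs^2+R'st+R''t^2)/t,
\]
where $R,R',R''$ are forms of degree $n-2$ on $U$, and $R$ does not involve $z_u$.

We have $R\ne0$. Indeed, for general old vertices, the positions of $u$ at which $N'$ has a nontrivial planar flex form a curve of degree at most two through $a,b,c$. It is therefore a conic, with at most two points at infinity. By affine invariance, the direction of the $x$-axis is generically not one of them.

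It follows that $\nu'(H')\le(n-3)\nu'(t)+2\min(\nu'(s),\nu'(t))$. By (D1) on $Y\times\C^2$, the right side is less than $\ld(\nu',\theta_{V'})$, unless $\nu'$ is a multiple of the order along $s=t=0$. That order is $\nu_{V'}$.
\end{proof}

Let $\Sigma\subset\operatorname{Sym}^2U$ be the cone of products $xy$, i.e., of tensors of rank at most two.

\begin{proposition}[No rational motion in the collinear limit]\label{prop:limit}
Let $H$ be globally rigid in the plane, $n\ge5$, and let $z$ be general. Then $\Sigma$ is not generically covered by rational curves on which every $\omega\in\Lambda$ is constant.
\end{proposition}

\begin{proof}
For general $x$, the map $U\to\Lambda^*$ sending $y$ to $(\omega\mapsto\omega(x,y))$ is injective, because the $P_N$ are among its maximal minors. Its image defines a rational map $\varphi$ from $\PP(U)=\PP^{n-3}$ to the Grassmannian of $(n-2)$-planes in $\Lambda^*$. The Pl\"ucker coordinates of $\varphi$ have degree $n-2$.

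Let $Y\to\PP(U)$ be a log resolution of the ideal of these coordinates, and let $F$ be the divisor of the pulled-back ideal. We obtain it by resolving with $z$ variable and taking a general fiber. The projection from noncollinear realizations to $\PP(U)$ is smooth. So Lemma \ref{lem:klt} gives
\[
K_{Y/\PP(U)}-F\ge0.
\]
In particular, the Pl\"ucker coordinates have no common factor, and $\varphi$ is nonconstant.

Let $\mathcal S\subset\Lambda^*\otimes\mathcal O_Y$ be the pullback of the tautological bundle. Since $K_{\PP(U)}=\mathcal O(2-n)$, the class $K_Y+\det\mathcal S^*=K_{Y/\PP(U)}-F$ is effective. The bundle $W$ of lines in $\mathcal S$ is birational to $\PP(U)\times\PP(U)$. It has a morphism $\psi:W\to\PP(\Lambda^*)$, whose image has dimension at least $n-2$ because $\varphi$ is nonconstant. Moreover, $K_W+\psi^*\mathcal O(n-2)$ is the pullback of $K_Y+\det\mathcal S^*$.

For a general subspace $\Lambda_0\subset\Lambda$ of dimension $n-2$, let $Z\subset W$ be the common zero set of $\Lambda_0$. By Bertini's theorem and adjunction, $Z$ is nonempty and smooth, and each component has an effective canonical divisor. So no component is covered by rational curves \cite[IV.1]{Kollar}.

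The variety of pairs consisting of a subspace $\Lambda_0$ and a point of its zero set is irreducible, and dominates both $W$ and the space of all $\Lambda_0$. Hence a general point $([x],[y])$ of a general $Z$ is a general point of $W$. Suppose $xy$ lies on a rational curve as in the statement. Some $\omega$ is a nonzero constant on this curve, so its image in $\PP(\Sigma)$ is still a curve. The closure of the image lies in the zero set of $\Lambda_0$.

By Lemma \ref{lem:bpf}, the $n-2$ general quadrics spanning $\Lambda_0$ have no common zero in $\PP^{n-3}$. Thus this complete curve contains no tensor of rank one. The double cover $\PP(U)\times\PP(U)\to\PP(\Sigma)$ is unramified over it, so it lifts to a rational curve through $([x],[y])$. Its strict transform lies in $Z$. Then $Z$ is covered by rational curves, a contradiction.
\end{proof}

\begin{lemma}[Few dofs in space]\label{lem:graph}
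A 3-connected graph $H$ with at most two dofs in space is globally rigid in the plane.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:JJ}, we may suppose for contradiction that some $H-e$ is not rigid in the plane. Its maximal planar-rigid subgraphs partition its edges and pairwise share at most one vertex. Their orders satisfy $\sum(2n_i-3)=r_2(H-e)\le2n-4$. Suppose $k$ of them have at least three vertices and $l$ are single edges. Adding their spatial ranks gives
\[
3n-9\le r_3(H-e)\le\tfrac32(2n-4)-\tfrac12(3k+l),
\]
so $3k+l\le6$.

If $k=2$, then $l=0$ and $H-e$ is not 2-connected, which is impossible. If $k=0$, then $H$ has at most seven edges, so $H=K_4$ and $H-e$ is rigid in the plane. If $k=1$, a single vertex outside the large subgraph would have two edges of $H-e$ into it, contrary to maximality. So at least two vertices lie outside. They meet at least five edges of $H$, whence $l\ge4$, a contradiction.
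\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motion}]
(1) We may assume $n\ge5$. Suppose $H$ has a rational motion. Take an edge $12$ and scale so that $\lambda_{12}=1$. Place $p_1=0$ and $p_2=(1,0,0)$. Let $\zeta$ be the vector of first coordinates, and $M$ the Gram matrix of the other two coordinates. Fix a general $z$ with $z_1=0$ and $z_2=1$, and identify $U$ with the vectors vanishing at $1$ and $2$. The slice $\lambda_{12}=1$ of $X(V)$ is then $(z+U)\times\Sigma$, and
\[
\lambda_e=\zeta_e^2+M_e,\qquad\text{where }M_e=M_{ii}-2M_{ij}+M_{jj}\text{ for }e=ij.
\]
Substitute $z+\varepsilon w$ for $\zeta$ and $\varepsilon M$ for $M$. Fixing $\lambda_e$ amounts to fixing
\begin{equation}\label{eq:line}
2z_ew_e+M_e+\varepsilon w_e^2.
\end{equation}
Generic points are conjugate under automorphisms of $\C$. So a dense set of triples $(\varepsilon,w,M)$ has a rational curve of bounded degree through $(w,M)$ on which all functions \eqref{eq:line} are constant. A limit of such curves is a union of rational curves containing the limit point. Hence such a curve exists for $\varepsilon=0$ and every $(w,M)$.

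On this curve every $\omega(M)$, $\omega\in\Lambda$, is constant. Also $M$ is nonconstant, since otherwise \eqref{eq:line} would make $w$ constant too. This contradicts Proposition \ref{prop:limit}.

(2) If $H$ is 3-connected, apply Lemma \ref{lem:graph} and (1). Otherwise two vertices separate $H$, and rotating one side about the line through them is a rational motion.
\end{proof}

\section{Theorem \ref{thm:four}: 4-connected graphs have no hidden symmetry}
\label{sec:four}

An automorphism assigns to each realization a second one with the same edge lengths. The idea is to move one vertex of the first realization along a line, and watch the second.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Suppose $\sigma\ne\mathrm{id}$ is an automorphism of $L(V)$ over $K(G)$, with $n$ as small as possible. Add to $G$ every pair $f$ with $\sigma\lambda_f=\lambda_f$. The graph is not complete, so $n\ge6$.

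Choose a vertex $v$ of degree at most five in a minimally rigid spanning subgraph. Then $G-v$ is 3-connected and has at most two dofs. By Theorem \ref{thm:motion}, it has no rational motion.

The functions $\sigma\lambda_{ij}$ with $i,j\ne v$ define a dominant rational map from $(\C^3)^V$ to $X(V-v)$. Move $p_v$ along a general line and keep the other points fixed. The coordinates indexed by edges of $G-v$ stay constant. If any other coordinate varied, we would obtain a rational motion of $G-v$. Hence none of these functions depends on $p_v$, and $\sigma$, which has finite order, restricts to an automorphism of $L(V-v)$.

Take any four neighbors $1,2,3,4$ of $v$. Let $C$ be their $5\times5$ Cayley--Menger matrix, with its border of ones, and let $s=(1,\lambda_{v1},\dots,\lambda_{v4})$. The Cayley--Menger relation on the five points is the irreducible quadratic equation
\begin{equation}\label{eq:CM}
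s\,C^{-1}s^{T}=0.
\end{equation}
The entries of $s$ have transcendence degree three over $L(V-v)$. So, up to a scalar, this is their only irreducible relation over that field. Since $\sigma$ fixes $s$, the matrices $\sigma C$ and $C$ are proportional. Their borders agree, so $\sigma C=C$.

Thus the neighbors of $v$ form a clique in $G$. It follows that $G-v$ is rigid, and that it is 4-connected, since every separator of $G-v$ separates $G$. By minimality, $\sigma$ is the identity on $L(V-v)$. But a point is a rational function of its squared distances to four affinely independent points. So $\sigma$ is the identity on $L(V)$, a contradiction.

If $G$ is QRS, Lemma \ref{lem:qrs}(2) now gives $L(V)=K(G)$, so $G$ is globally rigid. Conversely, if all distances are rational functions of the edge lengths squared, then coordinates in standard position are obtained by square roots.
\end{proof}

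\section{Theorem \ref{thm:main}: A combinatorial characterization of QRS}
\label{sec:main}

Let $G$ be minimally rigid with a separator $S=\{1,2,3\}$. Write $G$ as an edge-disjoint union $A\cup B$, where $V(A)\cap V(B)=S$ and both sides have \emph{interior} vertices, i.e., vertices outside $S$. Edges within $S$ may be assigned to either side. Since $G$ is 3-connected, each vertex of $S$ has an interior neighbor on each side.

Index $\C^3$ by the three pairs in $S$, and let $K_S$ be the triangle on $S$. For a graph $H$ containing these vertices, let $T(H)\subset\C^3$ be the space of vectors $(\dot\lambda_{23},\dot\lambda_{13},\dot\lambda_{12})$ arising from flexes at a general realization. Flexes of the two sides with the same vector can be glued, after adding a trivial flex to one of them. Since $G$ is minimally rigid, counting edges gives $\C^3=T(A)\oplus T(B)$. After exchanging the sides, there are two possibilities.

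\smallskip
\noindent\textbf{Type I:} $T(B)=0$. Then $A+K_S$ and $B$ are minimally rigid.

\smallskip
\noindent\textbf{Type II:} $T(A)=a^\perp$ is a plane and $T(B)=\C b$ is a line. For a pair $e$ in $S$, put
\[
A_e=A+(K_S-e),\qquad B_e=B+e.
\]
These are minimally rigid exactly when $a_e\ne0$ and $b_e\ne0$, respectively. Call $e$ \emph{admissible} if $a_eb_e\ne0$. Some pair is admissible, since $b\notin a^\perp$.

\smallskip
The \emph{pieces} are $A+K_S$ and $B$ in Type I, and all $A_e$ and $B_e$ with $e$ admissible in Type II.

\begin{lemma}[Pieces inherit QRS]\label{lem:pieces}
If the edge map of $G$ is QRS, then so is the edge map of every piece.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:qrs}(1), if a triangular map $(u,u')\mapsto(\Phi(u),\Phi'(u,u'))$ is QRS, then so are $\Phi$ and $(u,u')\mapsto(u,\Phi'(u,u'))$. In Type I the edge map is triangular, with $u$ the coordinates of $B$, and the claim follows. In Type II, let $e=12$ be admissible. We give two triangular limits and apply Lemma \ref{lem:qrs}(3).

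\smallskip
\noindent\textbf{The piece $A_e$.}
Use a standard position for $S$ with $p_3=0$. Write $p_i=\varepsilon q_i$ for the interior vertices of $B$, and put $q_3=0$. Divide by $\varepsilon^2$ the functions $\lambda_{ij}$ for edges of $B$ that avoid $1$ and $2$. For $k=1,2$, choose an edge $i_kk$ of $B$ and keep $\lambda_{i_kk}$. Replace every other $\lambda_{ik}$, $ik\in B$, by $(\lambda_{ik}-\lambda_{i_kk})/\varepsilon$. Note that $12\notin B$.

At $\varepsilon=0$, the function $\lambda_{i_kk}$ becomes $\lambda_{3k}$. So the limit consists of the edge map of $A_e$, followed by the functions $\langle q_i-q_j,q_i-q_j\rangle$ and $-2\langle q_i-q_{i_k},p_k\rangle$.

To prove dominance, let $\dot q$ be in the kernel of the differential of these last functions with respect to $q$. Then $\langle\dot q_i,p_k\rangle$ has the same value for all neighbors $i$ of $k$ in $B$. Place $k=1,2$ at the points at infinity $(0,p_k)$ and the other vertices of $B$ at the $q_i$. By \eqref{eq:flex}, $\dot q$ extends to a flex of $B_e$ in which $\eta_1,\eta_2$ are multiples of the homogenizing coordinate. By (P3), this flex is given by a skew form $\Theta$. Since $\eta_3=0$, skew symmetry gives $\eta_1=\eta_2=0$. A skew form on $\C^4$ with a three-dimensional kernel vanishes, so $\dot q=0$.

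\smallskip
\noindent\textbf{The piece $B_e$.}
Choose complex coordinates $(t,z,w)$ in which the quadratic form is $t^2+zw$. Use the standard position $p_1=0$, $p_2=(t_2,0,0)$, $p_3=(t_3,z_3,1)$. For the interior vertices of $A$, write $p_i=(t_i,z_i/\varepsilon,\varepsilon w_i)$ and $q_i=(t_i,z_i,w_i)$.

Since $a_e\neq0$, neither $13$ nor $23$ is in $A$. The lengths of edges of $A$ avoiding $3$ do not depend on $\varepsilon$. For the other edges, $\varepsilon\lambda_{i3}$ is a polynomial whose value at $\varepsilon=0$ is $-z_i$. In the limit, the functions for $A$ therefore form a square system $\Psi(t_2,q)$. The functions for $B$, together with $t_2^2$, form the edge map of $B_e$.

It remains to show that $\Psi$ is dominant. A vector in the kernel of $d\Psi$ is a flex of $A_e$ with vertex $3$ at infinity in the $w$-direction, and with $\eta_1=\eta_3=0$. It is trivial by (P3). Hence $\dot t_2=0$, so $\eta_2=0$, and again $\Theta=0$.
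\end{proof}

Next we show that two admissible pairs cannot occur. For this we let the realization approach a plane. Fix general points $\pi_i\in\C^2$, with $S$ in standard position, and put $p_i=(\pi_i+\varepsilon^2\xi_i,\varepsilon h_i)$. Here $h=0$ on $S$, and $\xi$ is taken modulo trivial planar flexes. The coefficient of $\varepsilon^2$ in $\lambda_{ij}$ is
\[
Q_{ij}=2\langle\pi_i-\pi_j,\xi_i-\xi_j\rangle+(h_i-h_j)^2.
\]
Call $(\xi,h)\mapsto(Q_e)_{e\in H}$ the \emph{flat map} of a graph $H$. Its differential is the rigidity matrix of $H$ at the spatial realization $(\pi,h)$. So if the edge map of a minimally rigid graph is QRS, Lemma \ref{lem:qrs}(3) shows that its flat map is QRS, even with $\pi$ included among the parameters.

\begin{lemma}[The sides are curved]\label{lem:curved}
Let $e\ne f$ be pairs in $S$ such that $H+e$ and $H+f$ are minimally rigid and weakly $K_5$-saturated. Each component of a general fiber of the flat map of $H$ projects to a curve in the $(Q_e,Q_f)$-plane whose equation has degree at least two in each variable.
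\end{lemma}

\begin{proof}
First, the flat map of a weakly $K_5$-saturated graph has finite fibers. Adding an affine function of $\pi$ to $h$ can be compensated by a change of $\xi$, so we may normalize $h=0$ on any chosen triple. The values of $Q$ on the triple then determine $\xi$ there, up to a trivial flex. The three values joining another vertex $u$ to the triple determine $\xi_u$ and $h_u^2$ linearly. Hence each edge added by the closure rule takes finitely many values on a fiber. The same computation with the triple $S$ shows that the fiber is finite.

In particular, $Q_e$ and $Q_f$ are nonconstant on each component of a general fiber for $H$. The slope $\rho=dQ_e/dQ_f$ along this fiber is the ratio $\dot\lambda_e/\dot\lambda_f$ for the flex of $H$ at $(\pi,h)$. This rational function of a spatial realization is affinely invariant by (P1), and nonconstant by (P2). So it depends on $h$, and is homogeneous of degree zero in $h$. For general $\pi$, it therefore vanishes along some divisor $D$ in $(\xi,h)$-space.

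Take a polynomial vector field with coprime components that is tangent to the general fibers for $H$. It is nonzero at a general point of $D$, and it annihilates $Q_e$ along $D$. If it were tangent to $D$, its integral curves in $D$ would lie in fibers of the flat map of $H+e$. So it is transverse to $D$, and general fibers for $H$ cross $D$.

At a crossing, $Q_e$ and $Q_f$ are finite while $dQ_f/dQ_e$ is infinite. Hence $Q_f$ is not a rational function of $Q_e$ on that component. The components of a general fiber are permuted transitively by monodromy, so this holds on all of them. Now exchange $e$ and $f$.
\end{proof}

\begin{lemma}[Intersecting curved sides]\label{lem:transitive}
Let $\mathcal A\subset\C^m$, $m\ge2$, be an irreducible hypersurface of degree at least two in each variable. Let $\mathcal B\subset\C^m$ be an irreducible curve, not a line, on which no coordinate is constant. Let $g$ range over the group of maps $y\mapsto(\tau_iy_i+c_i)_i$ with all $\tau_i\ne0$. Then the monodromy group of $\mathcal A\cap g\mathcal B$ is not a 2-group.
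\end{lemma}

\begin{proof}
After a general translation, the equation of $\mathcal A$ contains every monomial $y_i^2$. For general $\tau$, the leading poles of different monomials on $\mathcal B$ do not cancel. So the equation has at least $2\deg\mathcal B\ge4$ poles on the complete normalization of $g\mathcal B$, including one at every point at infinity. By generic transversality, the intersection has $k\ge4$ points.

Consider triples $(g,y,y')$ with $y\ne y'$ in $\mathcal B$ and $gy,gy'\in\mathcal A$. Those for which $y,y'$ differ in every coordinate form an open subset of $\mathcal B^2\times\mathcal A^2$, which is irreducible. The remaining pairs $(y,y')$ form a set of dimension at most one. Each imposes two independent conditions on $g$, because $\mathcal A$ is not invariant under translation along a coordinate axis. So these triples do not dominate the group.

The monodromy group is therefore doubly transitive. Its order is divisible by $k(k-1)$, which is not a power of two.
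\end{proof}

\begin{proposition}[Unique admissible pair]\label{prop:unique}
In Type II, suppose the edge map of $G$ is QRS and all pieces are weakly $K_5$-saturated. Then exactly one pair is admissible.
\end{proposition}

\begin{proof}
Fix general $\pi$ and general values of the flat map of $G$. For each side, choose a component of its solution set and take the closure of its image under $s=(Q_{23},Q_{13},Q_{12})$. We obtain a surface $\mathcal A$ and a curve $\mathcal B$, with general tangent spaces $T(A)$ and $T(B)$. A solution for $G$ is a pair of solutions for the sides with the same $s$.

We can replace $\mathcal B$ by $g\mathcal B$, for general $g$ as in Lemma \ref{lem:transitive}, by changing only the parameters of $B$. Translations arise by adding a constant vector to $\xi$. For scalings, put $\hat\pi_i=(1,\pi_i)$ and define linear forms by $\eta_i(1,q)=2\langle\xi_i,\pi_i-q\rangle+h_i^2$. Then
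\[
\eta_i(\hat\pi_i)=h_i^2,\qquad Q_{ij}=\eta_i(\hat\pi_j)+\eta_j(\hat\pi_i)-2h_ih_j.
\]
Multiplying $(\hat\pi_i,\eta_i,h_i)$ by $\tau_i$ multiplies $Q_{ij}$ by $\tau_i\tau_j$. So, as in (P2), planar projective maps fixing $\pi_1,\pi_2,\pi_3$ rescale the coordinates of $s$ arbitrarily.

This family of parameters passes through a general point, so its monodromy group is a 2-group. For general $g$, every point of $\mathcal A\cap g\mathcal B$ comes from a solution for $G$. Hence the monodromy group of this intersection is a 2-group.

Suppose $e\ne f$ are admissible, and let $f'$ be the third pair. Lemma \ref{lem:curved} applies to $H=A+f'$ and to $H=B$. If $f'$ is also admissible, it applies to any two pairs, and Lemma \ref{lem:transitive} with $m=3$ gives a contradiction. If $a_{f'}=0$, then $\mathcal A$ is a cylinder; project both varieties to the $(e,f)$-plane and use $m=2$. If $b_{f'}=0$, then a general translate of $\mathcal B$ lies in a general plane $s_{f'}=\mathrm{const}$. Fix this plane, replace $\mathcal A$ by a component of its section, and again use $m=2$.
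\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is weakly $K_5$-saturated, each step of the closure computes a squared distance from the quadratic equation \eqref{eq:CM}. So $G$ is QRS.

For the rest, we prove the following by induction on $n$. \emph{If $G$ is minimally rigid with QRS edge map, then every pair implied by a spanning subgraph $H$ lies in $\cl(H)$.} Taking $H=G$ shows that $G$ is weakly $K_5$-saturated.

The claim is clear for $K_4$. For $n\ge5$, a minimally rigid graph is not globally rigid \cite{Hendrickson}. By Lemma \ref{lem:qrs}(2) and Theorem \ref{thm:four}, $G$ has a 3-separator $S$. By Lemma \ref{lem:pieces} and induction, the claim holds for all pieces. In Type II, Proposition \ref{prop:unique} then gives a unique admissible pair $e$.

Write $H=H_A\cup H_B$ according to the sides. Let $J$ and $J_0$ be the sets of pairs in $S$ implied by $H$ and $H_B$. These are the coordinates vanishing on $T(H_A)\cap T(H_B)$ and on $T(H_B)$, respectively.

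\smallskip
\noindent\textbf{Step 1: pairs in $S$.}
We find spanning subgraphs $H_A'\supseteq H_A$ and $H_B'\supseteq H_B$ of the two pieces, both contained in $\cl(H)$, each of which implies all of $J$. By induction, $J_0\subseteq\cl(H_B)$, and in Type II we have $e\notin J_0$. So if $J=J_0$, we may take $H_A'=H_A+J_0$ and $H_B'=H_B$.

Suppose $J\ne J_0$. Then we are in Type II and $T(H_A)=a^\perp$. Moreover, the restriction of $a$ to $T(H_B)$ is a nonzero multiple of a coordinate. By (P2), this remains true after a general rescaling of the entries of $a$. So the coordinates in the support of $a$ are proportional on $T(H_B)$. Since $e$ is the only admissible pair, all of them except $e$ vanish on $b\in T(H_B)$, and hence on all of $T(H_B)$.

Thus the support of $a$ lies in $J_0\cup\{e\}$. Consequently $H_A+J_0$ implies $e$, and $H_B+e$ implies $J$. Two applications of the induction hypothesis give $J\subseteq\cl(H)$. Take $H_A'=H_A+(J-e)$ and $H_B'=H_B+e$.

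\smallskip
\noindent\textbf{Step 2: pairs on one side.}
Let $H$ imply a pair $f$ in $V(A)$; the argument for $V(B)$ is the same. It suffices to show that $H_A+J$ implies $f$, since then $f\in\cl(H_A')\subseteq\cl(H)$.

Take a flex of $H$ whose vector $x\in\C^3$ is nonzero in every coordinate outside $J$. Take any flex of $H_A+J$, with vector $x'$. For small $\delta$, the vector $x+\delta x'$ is obtained from $x$ by rescaling its coordinates by factors near $1$. Apply the corresponding map from (P2) to side $B$. The first flex on $A$, plus $\delta$ times the second, now extends to a flex of $H$ at a nearby general realization. So it has $\dot\lambda_f=0$. Since this holds for all small $\delta$, the second flex has $\dot\lambda_f=0$.

\smallskip
\noindent\textbf{Step 3: pairs across $S$.}
Let $H$ imply $uv$, with $u$ interior to $A$ and $v$ interior to $B$. Take any flex of $H$. Apply to the two sides independent affine maps near the identity that fix $S$. By (P1), we get a flex with the same values $\dot\lambda_{ij}$ on each side, and still $\dot\lambda_{uv}=0$.

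If $\mu$ is the affine dependence of the five points of $S\cup\{u,v\}$, then $\sum_{i<j}\mu_i\mu_j\dot\lambda_{ij}=0$. As the affine maps vary, the multiples of $\mu$ fill an open subset of the hyperplane $\sum\mu_i=0$. So this quadratic form vanishes on the whole hyperplane. Evaluating it at differences of unit vectors shows that all ten $\dot\lambda_{ij}$ vanish.

Hence $H$ implies the nine pairs other than $uv$. They lie in $\cl(H)$ by Step 2, and the closure rule adds $uv$.
\end{proof}

\subsection{Limits of the characterization}

\begin{proof}[Proof of Observation \ref{obs:quartic}]
Take copies of $K_4$ on $\{1,2,a,a'\}$ and $\{1,2,b,b'\}$, and join a seventh vertex $3$ to $a,a',b,b'$. This graph has $15$ edges. It is minimally rigid, being a spatial 1-extension on the edge $ab$ of the minimally rigid graph formed by the two tetrahedra and $ab$. No five vertices span nine edges, so it is not QRS by Theorem \ref{thm:main}.

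Apply \eqref{eq:CM} to vertex $3$ and each tetrahedron. The pair $(\lambda_{13},\lambda_{23})$ lies on two conics, and by rigidity it is an isolated point of their intersection. So it has degree at most four over the field of edge lengths, and is expressible by radicals. Adding the edges $13$ and $23$ makes the graph weakly $K_5$-saturated, so square roots give the rest.
\end{proof}

This example has a 3-separator. Our argument for 4-connected graphs needs an automorphism, which a solvable extension need not have. We therefore leave the following open.

\begin{conjecture*}[Radicals]
No 4-connected minimally rigid graph in three dimensions is solvable by radicals.
\end{conjecture*}

It is also natural to ask whether Theorem \ref{thm:main} holds in $\R^d$, $d\ge4$, with $K_{d+2}$ in place of $K_5$.

\end{document}
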